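\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rlt}{Theorem}
\renewcommand{\therlt}{\Alph{rlt}}
\newtheorem{claim}{}[lemma]

\def\no{\noindent}
\def\sm{\setminus}
\def\es{\emptyset}

\begin{document}

\title{On coloring graphs with no induced $P_5$ or $K_5-e$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected $(P_5,K_5-e)$-free graph that has no clique cut-set and is not the complement of a bipartite graph. Char and Karthick [arXiv:2308.08166] established the following.
\begin{enumerate}[label={($\alph*$)}]\itemsep=0pt
\item If $\omega(G)\geq 5$, then $\chi(G)\leq 6$.
\item If $\omega(G)=4$, then $\chi(G)\leq 7$.
\end{enumerate}
Their proof treats a sequence of special induced subgraphs one at a time. We give a short proof with the same bounds. It fixes one maximum clique, and repeatedly uses two rules describing how the remaining vertices attach to it. Apart from Gallai's classical theorem on homogeneous sets, the proof is self-contained.
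\end{abstract}

\no{\bf Keywords}: Chromatic number; Clique cut-set; Homogeneous set; $P_5$-free graphs.

\section{Introduction}

We consider only finite simple graphs. As usual, $P_t$ and $K_t$ are the path and the complete graph with $t$ vertices, and $K_t-e$ is $K_t$ with one edge deleted. A graph is \emph{$(F_1,\ldots,F_k)$-free} if none of $F_1,\ldots,F_k$ occurs in it as an induced subgraph. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. A \emph{clique cut-set} of a connected graph is a clique whose deletion disconnects the graph.

Gy\'arf\'as \cite{Gy} bounded the chromatic number of a $P_5$-free graph by a function of its clique number, and Nguyen \cite{Ng} recently obtained a polynomial bound. Far more is true when $K_t-e$ is excluded as well. Following Ju and Huang \cite{JH1}, a class is \emph{near optimal colorable} if, for some constant $c$, all its members satisfy $\chi\leq\max\{c,\omega\}$. The results nearest to our subject are these.

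\begin{itemize}[leftmargin=0.4cm]\itemsep=0pt
\item A $(P_5,K_3)$-free graph is $3$-colorable (Sumner \cite{Su}), and a $(P_5,K_4)$-free graph is $5$-colorable (Esperet et al.~\cite{ELMM}).
\item Gei{\ss}er \cite{Ge} proved that $\chi\leq\max\{3,\omega\}$ for $(P_5,K_4-e)$-free graphs.
\item Malyshev and Lobanova \cite{ML} proved that a connected $(P_5,K_5-e)$-free graph with $\omega>3\cdot 6^7$ and no clique cut-set has no three pairwise nonadjacent vertices.
\item For every $t\geq4$, near optimal colorability is now known for $(P_5,K_t-e)$-free graphs (Ju and Huang \cite{JH2}). It remains true when $P_5$ is replaced by the disjoint union $P_1+P_5$ (Zhao and Zhuang \cite{ZZ}) or $P_2+P_4$ (Wu and Yang \cite{WY}).
\end{itemize}

For $(P_5,K_5-e)$-free graphs, the sharpest result we know of is the following theorem of Char and Karthick. Our aim is a simpler proof of it, which is completed in Section~\ref{sec-proof}.

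\begin{theorem}[\cite{CK}]\label{main}
Let $G$ be a connected $(P_5,K_5-e)$-free graph that has no clique cut-set and is not the complement of a bipartite graph.
\begin{enumerate}[label={(\alph*)}]\itemsep=0pt
\item If $\omega(G)\geq5$, then $\chi(G)\leq6$.
\item If $\omega(G)=4$, then $\chi(G)\leq7$.
\end{enumerate}
\end{theorem}

We recall its main consequence.

\begin{cor}[\cite{CK}]
Every $(P_5,K_5-e)$-free graph $G$ satisfies $\chi(G)\leq\max\{7,\omega(G)\}$.
\end{cor}
\begin{proof}
A smallest counterexample is connected and has no clique cut-set. It is not the complement of a bipartite graph, since such graphs have $\chi=\omega$, and it has $\omega\geq4$ by \cite{ELMM}. This contradicts Theorem~\ref{main}.
\end{proof}

The proof in \cite{CK} classifies vertices by their neighbors in a triangle. It then analyzes the whole graph afresh around each of five special induced subgraphs and around a clique with one further vertex attached. In the arXiv version this takes fifteen lemmas and six intermediate theorems.

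We classify vertices once, by their neighbors in a maximum clique $K$, and use no special subgraphs. Two lemmas carry the argument. Lemma~\ref{four} gives a $4$-coloring of any $K_5$-free connected set outside $K$ that attaches to exactly three vertices of $K$; it is used for both parts of the theorem. Lemma~\ref{rich} shows that if two vertices of $K$ each distinguish some vertices of a connected set outside $K$, then the set attaches to all but at most two vertices of $K$. This quickly gives $\omega\leq6$, and the colorings for $\omega\in\{5,6\}$ are then read off from a single edge.

Several ingredients come from earlier work. Sorting vertices by their adjacency to a maximum clique goes back to Wagon \cite{Wa}, and it is used with $K_t-e$ excluded in \cite{ML,WY}. From \cite{CK} we take observations (O1) and (O2) below, and the plan of spending three colors on a neighborhood and four on the rest when $\omega=4$. The short induced paths behind Lemma~\ref{rule} are standard and appear in \cite{CK} for a triangle. The theorem there on graphs with no vertex having exactly two neighbors in a large clique is a forerunner of Lemma~\ref{rich}. No result of \cite{CK} is assumed.

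Section~\ref{sec-pre} sets up notation and the two rules. Section~\ref{sec-main} treats $\omega=4$ and then $\omega\geq5$.

\section{Notation, terminology and preliminaries}\label{sec-pre}

We identify a set of vertices with the subgraph it induces, and an edge with the set of its ends. The set of neighbors of $v$ is $N(v)$. A vertex $v\notin Q$ is \emph{complete} to $Q$ if $Q\subseteq N(v)$, \emph{anticomplete} to $Q$ if $Q\cap N(v)=\es$, and \emph{mixed} on $Q$ otherwise. A set is complete or anticomplete to $Q$ if all its vertices are. If $v$ is mixed on a connected set $Q$, then it is mixed on some edge of $Q$.

A nonempty set $M\subseteq D$ is \emph{homogeneous} in $D$ if no vertex of $D\sm M$ is mixed on $M$, and it is \emph{proper} if $M\neq D$. Two disjoint homogeneous sets are complete or anticomplete to each other. A \emph{join} is a union of two disjoint nonempty sets that are complete to each other. An \emph{atom} is a connected graph with no clique cut-set.

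Given a clique $K$ of $G$, we put $H:=V(G)\sm K$. The \emph{trace} of $v\in H$ is $T(v):=N(v)\cap K$. For $Q\subseteq H$ and $U\subseteq K$, let
\[
T(Q):=\bigcup_{v\in Q}T(v)\qquad\text{and}\qquad H_U:=\{v\in H\mid T(v)\subseteq U\}.
\]
We name the vertices of $K$ as $1,2,\ldots$, and write $H_{12}$ for $H_{\{1,2\}}$, and so on. If $G$ is an atom and $H\neq\es$, then
\begin{equation}\label{atom}
H\text{ is connected and }T(H)=K,
\end{equation}
because neither $K$ nor any $K\sm\{i\}$ is a cut-set. The first two parts of the next lemma are our two rules.

\begin{lemma}\label{rule}
Let $K$ be a clique of a $P_5$-free graph. Let $Q\subseteq H$ be connected, and let $z\in H$ satisfy $T(z)\not\subseteq T(Q)$.
\begin{enumerate}[label={(\alph*)}]\itemsep=0pt
\item If $T(Q)\cup T(z)\neq K$, then $z$ is not mixed on $Q$.
\item If a vertex of $K\sm T(z)$ is mixed on $Q$, then $z$ has a neighbor in $Q$.
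\end{enumerate}
Thus $z$ is complete to $Q$ when both hypotheses hold. Moreover:
\begin{enumerate}[label={(\alph*)},start=3]
\item If $u$-$v$-$w$ is an induced path in $H$ and $T(\{u,v,w\})\neq K$, then $T(u)\sm T(v)=T(w)\sm T(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick $j\in T(z)\sm T(Q)$.

\no(a): Pick $k\in K\sm(T(Q)\cup T(z))$. If $z$ is adjacent to $b$ but not to $a$, for an edge $ab$ of $Q$, then $a$-$b$-$z$-$j$-$k$ is an induced $P_5$.

\no(b): Let $i\in K\sm T(z)$ be adjacent to $b$ but not to $a$, for an edge $ab$ of $Q$. If $z$ is anticomplete to $Q$, then $a$-$b$-$i$-$j$-$z$ is an induced $P_5$.

\no(c): Since $w$ is mixed on $uv$, part (a) gives $T(w)\subseteq T(u)\cup T(v)$. By symmetry, $T(u)\subseteq T(w)\cup T(v)$.
\end{proof}

We need two known results. The second is the case $\omega\leq3$ of Gei{\ss}er's bound, and we include a proof for completeness.

\begin{rlt}[Gallai \cite{Ga}]\label{gallai}
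If a connected graph with at least two vertices is not a join, then its maximal proper homogeneous sets partition its vertex-set.
\end{rlt}

\begin{rlt}[\cite{Ge,Su}]\label{three}
Every $(P_5,K_4-e,K_4)$-free graph is $3$-colorable.
\end{rlt}
\begin{proof}
A smallest counterexample $G$ is an atom. Suppose first that $G$ is triangle-free, and fix a vertex $v$. Let $D$ be a component of $G-N(v)-v$, and let $x\in N(v)$ have a neighbor in $D$. By Lemma~\ref{rule}(a) with $K=\{v,x\}$, each component of $D\sm N(x)$ has a vertex of $D\cap N(x)$ complete to it, and so is a single vertex. Hence $D$ is bipartite. So $G-N(v)$ is bipartite, while $N(v)$ is stable, a contradiction.

Now let $K=\{1,2,3\}$ be a triangle. All traces have size at most one, and \eqref{atom} holds. If some trace is empty, we may choose $t,x_1,x_2,x_3\in H$ with $T(t)=\es$, $T(x_i)=\{i\}$, and (by symmetry) $t$ adjacent to $x_1$. By Lemma~\ref{rule}, $x_2$ and $x_3$ are complete to $tx_1$, and then $x_3$ is complete to $tx_2$. This gives a $K_4$. So all traces have size one. By \eqref{atom} and Lemma~\ref{rule}(a), each component of $H_i$ has a vertex of $H\sm H_i$ complete to it, and so is a single vertex, as $G$ is $(K_4-e)$-free. Now $H_1\cup\{2\}$, $H_2\cup\{3\}$ and $H_3\cup\{1\}$ are stable, a contradiction.
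\end{proof}

The following observations hold in every $(P_5,K_5-e)$-free graph.
\begin{enumerate}[label={(O\arabic*)}]\itemsep=0pt
\item \emph{The common neighbors of a triangle form a clique.} Hence the common neighbors of two nonadjacent vertices contain no triangle, and a vertex outside a clique with three neighbors in it is complete to it.
\item \emph{The common neighbors of an edge induce a $P_3$-free graph}, that is, a disjoint union of cliques. Such a graph is bipartite if it is triangle-free.
\item \emph{A set is $3$-colorable if it is triangle-free, or if it is $K_4$-free and some vertex is complete to it.}
\end{enumerate}
The first two restate the absence of $K_5-e$. The third follows from Theorem~\ref{three}, since the set is $(K_4-e)$-free.

\section{$(P_5,K_5-e)$-free atoms with $\omega\geq4$}\label{sec-main}

Throughout this section, $G$ is a $(P_5,K_5-e)$-free atom with $\omega:=\omega(G)\geq4$ that is not the complement of a bipartite graph, and $K=\{1,\ldots,\omega\}$ is a maximum clique. So $H$ is nonempty and is not a clique, and \eqref{atom} holds. By (O1), \emph{every trace has size at most two}. We let $Y_{ij}$ be the set of vertices of $H$ with trace exactly $\{i,j\}$; it is $P_3$-free by (O2).

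\subsection{Properties of connected sets outside a maximum clique}

\begin{lemma}\label{hom}
If $U\subseteq K$ and $|U|\leq\omega-3$, then each component $Q$ of $H_U$ is homogeneous in $H$, and some vertex of $H\sm H_U$ is complete to $Q$.
\end{lemma}
\begin{proof}
A vertex $z\in H\sm Q$ with a neighbor in $Q$ lies outside $H_U$, and $|U\cup T(z)|<\omega$. So $z$ is complete to $Q$ by Lemma~\ref{rule}(a). Such a vertex exists by \eqref{atom}.
\end{proof}

\begin{lemma}\label{four}
Let $D\subseteq H$ be connected with $T(D)=\{1,2,3\}$. If $D\cup\{1\}$ is $K_5$-free, then it is $4$-colorable.
\end{lemma}
\begin{proof}
Since $4\notin T(D)$, Lemma~\ref{rule}(a) shows that
\begin{equation}\label{mod}
\text{for each $i\in\{1,2,3\}$, every component of $D\sm N(i)$ is a proper homogeneous set of $D$.}
\end{equation}

\emph{Suppose that $D$ is a join.} Then so is $D\cup\{1\}$. This is clear if vertex $1$ is complete to one side. Otherwise $D\sm N(1)$ meets both sides, so it is connected and every vertex of $D\cap N(1)$ has a neighbor in it. Then, by \eqref{mod}, $D\cap N(1)$ is complete to $(D\sm N(1))\cup\{1\}$.

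Both sides of the join $D\cup\{1\}$ are $K_4$-free. If one is stable, the other is $3$-colorable by (O3). If both contain an edge, then both are triangle-free, and hence bipartite by (O2). Either way, four colors suffice.

\emph{Suppose that $D$ is not a join.} By Theorem~\ref{gallai}, its maximal proper homogeneous sets, which we call \emph{parts}, partition $D$. For a part $M$, let $I(M)$ be the set of vertices in $\{1,2,3\}$ that are complete to $M$. By \eqref{mod}, every edge of $D\sm N(i)$ lies within one part. Hence
\begin{equation}\label{cover}
I(M)\cup I(M')=\{1,2,3\}\quad\text{whenever the parts $M$ and $M'$ are complete to each other.}
\end{equation}
As $D$ is connected, each part $M$ is complete to some other part $M'$. Take $w\in M'$ and $i\in\{1,2,3\}\sm T(w)$. By \eqref{cover}, the nonadjacent vertices $i$ and $w$ are both complete to $M$. So $M$ is triangle-free and $|I(M)|\in\{1,2\}$.

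Give color $i$ to vertex $i$, for $i=1,2,3$. We extend this coloring to each part $M$ separately, \emph{using color $4$ only when necessary}. Write $\{1,2,3\}=\{i,j,k\}$.
\begin{itemize}\itemsep=0pt
\item If $I(M)=\{j,k\}$, then $M\subseteq Y_{jk}$ is bipartite and anticomplete to $i$. Use colors $i$ and $4$.
\item If $I(M)=\{i\}$, then $M\cup\{j,k\}$ lies in $N(i)$. It is $K_4$-free, since $M$ is triangle-free and no vertex of $M$ is adjacent to both $j$ and $k$. By (O3), we can use colors $j$, $k$ and $4$.
\end{itemize}
Let $M$ and $M'$ be parts that are complete to each other. By \eqref{cover} they share no color from $\{1,2,3\}$, and we may assume that $I(M)=\{j,k\}$ and $i\in I(M')$. Suppose that $M$ uses color $4$. Then it contains an edge $yy'$. No vertex of $M'$ is complete to the clique $\{y,y',j,k\}$, so $M'$ is anticomplete to $\{j,k\}$ by (O1). Also $M'$ is bipartite by (O2). Hence $M'$ uses only colors $j$ and $k$, and our coloring is proper.
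\end{proof}

\subsection{$(P_5,K_5-e)$-free atoms with $\omega=4$}

\begin{theorem}\label{w4}
If $\omega=4$, then $\chi(G)\leq7$.
\end{theorem}
\begin{proof}
Suppose first that for some $\ell\in K$, every other vertex of $K$ has a neighbor in $H\sm N(\ell)$. Say $\ell=4$, so that $H\sm N(4)=H_{123}$. By (O3), $N(4)$ is $3$-colorable. It therefore suffices to $4$-color each component $D$ of $H_{123}$.

By Lemma~\ref{four}, we may assume that some $k\in\{1,2,3\}$ is anticomplete to $D$. Let $w\in H_{123}$ be a neighbor of $k$, and pick $i\in\{1,2,3\}\sm T(w)$. Since $w$ is anticomplete to $D$, Lemma~\ref{rule}(b) shows that $i$ is not mixed on $D$. So either $i$ is complete to $D$, or $|T(D)|\leq1$ and Lemma~\ref{hom} gives a vertex complete to $D$. In both cases $D$ is $3$-colorable by (O3).

Now suppose that for each $\ell\in K$ there is $f(\ell)\in K\sm\{\ell\}$ with no neighbor in $H\sm N(\ell)$. Then all neighbors of $f(\ell)$ in $H$ have trace $\{\ell,f(\ell)\}$. There is such a neighbor by \eqref{atom}, so $f$ is injective, and hence bijective. Thus each vertex of $K$ lies in exactly one of the traces that occur, and that trace is a pair. Up to symmetry, $H=H_\es\cup Y_{12}\cup Y_{34}$. The sets $Y_{12}\cup\{3,4\}$ and $Y_{34}\cup\{1,2\}$ are each complete to an edge, so they are triangle-free, and bipartite by (O2). Finally, $H_\es$ is $3$-colorable by Lemma~\ref{hom} and (O3). So $\chi(G)\leq2+2+3$.
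\end{proof}

\subsection{$(P_5,K_5-e)$-free atoms with $\omega\geq5$}

From here on, $\omega\geq5$. Call a connected set $Q\subseteq H$ \emph{rich} if at least two vertices of $K$ are mixed on it. In particular, an edge $ab$ of $H$ is rich exactly when the symmetric difference of $T(a)$ and $T(b)$ has at least two elements.

\begin{lemma}\label{rich}
Every rich set $Q$ satisfies $|T(Q)|\geq\omega-2$.
\end{lemma}
\begin{proof}
Suppose that $U:=T(Q)$ has size at most $\omega-3$. Enlarging $Q$, we may assume that it is a component of $H_U$. Let $W:=H\sm H_U$. We show that $H$ is a clique, which is a contradiction.

Let $z\in W$. As $z$ has at most one neighbor in $U$, some $i\in U\sm T(z)$ is mixed on $Q$. So $z$ is complete to $Q$ by Lemma~\ref{rule}. If $z$ has a neighbor $v\in H_U\sm Q$, choose $q\in Q$ so that $i$ is adjacent to exactly one of $q$ and $v$. Then the path $q$-$z$-$v$ contradicts Lemma~\ref{rule}(c). Since $H$ is connected, it follows that $H=Q\cup W$.

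As $Q$ contains an edge, $W$ is a disjoint union of cliques by (O2). Let $z,z'\in W$ be nonadjacent. At least five vertices of $K$ are not complete to $Q$, namely two mixed ones and those of $K\sm U$. One of them lies outside $T(z)\cup T(z')$; let $q\in Q$ be a nonneighbor of it. Lemma~\ref{rule}(c), applied to $z$-$q$-$z'$, gives $T(z)\sm U=T(z')\sm U$. So if $W$ is disconnected, then $T(z)\sm U$ is the same for all $z\in W$.

But $T(W)$ contains the three or more vertices of $K\sm U$, by \eqref{atom}. Hence $W$ is a clique with at least two vertices. Then the connected set $Q$ is a clique by (O2), and so is $H$.
\end{proof}

Let $m\leq2$ be the smallest size of a trace.

\begin{lemma}\label{edge}
There is a rich edge $e$ with $|T(e)|\leq m+2$. Consequently $\omega\leq m+4\leq6$.
\end{lemma}
\begin{proof}
By \eqref{atom}, $H$ has an edge $ab$ with $|T(a)|=m$ and $T(b)\neq T(a)$. If $ab$ is rich, take $e=ab$. Otherwise $T(b)=T(a)\cup\{j\}$ for some $j$. Lemma~\ref{hom} with $U=T(b)$ gives a common neighbor $c\in H$ of $a$ and $b$ with $T(c)\not\subseteq T(b)$. If $ac$ is rich, take $e=ac$. Otherwise $T(c)=T(a)\cup\{k\}$ for some $k\neq j$, and we take $e=bc$. The last assertion now follows from Lemma~\ref{rich}.
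\end{proof}

We distinguish two cases, according to whether some rich edge $e$ has $|T(e)|\leq3$.

\begin{lemma}\label{large}
If every rich edge $e$ has $|T(e)|=4$, then $\chi(G)\leq6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{edge}, $m=2$, so all traces are pairs. By hypothesis, \emph{adjacent vertices of $H$ have equal or disjoint traces}. By Lemma~\ref{hom}, each component of $Y_{ij}=H_{ij}$ has a vertex of $H\sm Y_{ij}$ complete to it, and that vertex is nonadjacent to $i$. So \emph{every $Y_{ij}$ is bipartite}, by (O1) and (O2).

Take a rich edge $ab$, say with $T(a)=\{1,2\}$ and $T(b)=\{3,4\}$, and let $c\in H$ be a neighbor of $5$. We partition $V(G)$ into three bipartite sets.

Let $\omega=5$, and consider the partition
\[
Y_{12}\cup Y_{15}\cup Y_{25}\cup\{3,4\},\qquad
Y_{34}\cup Y_{35}\cup Y_{45}\cup\{1,2\},\qquad
Y_{13}\cup Y_{14}\cup Y_{23}\cup Y_{24}\cup\{5\}.
\]
These sets are bipartite unless the third contains an edge $a'b'$ whose ends have disjoint traces. Such an edge is anticomplete to $ab$. By Lemma~\ref{rule}(b), $c$ has a neighbor in each of the two edges. It also has a nonneighbor in each, namely the end whose trace meets $T(c)$. So $\{a,b,c,a',b'\}$ induces a $P_5$, a contradiction.

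Let $\omega=6$. If $e$ is a rich edge, then every trace $T(z)$ not contained in $T(e)$ equals $K\sm T(e)$. Indeed, otherwise $T(z)$ meets $T(e)$ in exactly one vertex, and Lemma~\ref{rule} makes $z$ complete to $e$. This gives adjacent vertices whose traces are neither equal nor disjoint. In particular, $T(c)=\{5,6\}$. By Lemma~\ref{rule}(b), $c$ has a neighbor in $ab$, say $a$. Taking $e=ab$ and $e=ac$, we get $H=Y_{12}\cup Y_{34}\cup Y_{56}$. The required sets are $Y_{12}\cup\{3,4\}$, $Y_{34}\cup\{5,6\}$ and $Y_{56}\cup\{1,2\}$.
\end{proof}

\begin{lemma}\label{small}
If some rich edge $ab$ has $|T(ab)|\leq3$, then $\chi(G)\leq6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{rich}, $\omega=5$, and we may assume that $T(ab)=\{1,2,3\}$. By Lemma~\ref{edge}, no trace is empty.

\begin{claim}\label{tri}
For all distinct $i,j\in K$, the set $H_{ij}$ is triangle-free.
\end{claim}
\no{\it Proof of \ref{tri}}. Suppose that a component $Q$ of $H_{ij}$ contains a triangle. The vertices complete to $Q$ form a clique $S$ by (O1), and $|S|\leq2$. By Lemma~\ref{hom}, $Q$ is homogeneous in $H$, and $S$ contains a vertex $c\in H\sm H_{ij}$. As $S$ is not a cut-set, one of $i,j$ is mixed on $Q$, say $j$. By Lemma~\ref{rich}, $i$ is not mixed on $Q$. Let $x\in Q$ be a nonneighbor of $j$. Then $T(x)=\{i\}$, so $S=\{i,c\}$, and $T(c)=\{i,k\}$ for some $k\neq j$.

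Let $d\in H$ have a neighbor in $K\sm\{i,j,k\}$. Then $d$ is nonadjacent to $j$ or to $k$. Apply Lemma~\ref{rule} to $d$ and $Q$ in the first case, and to $d$ and the edge $xc$ in the second. Either way $d$ is adjacent to $x$. So $d\in S$, a contradiction. $\Diamond$

\medskip
Call a component $D$ of $H_{123}$ \emph{full} if $T(D)=\{1,2,3\}$. The other components are $3$-colorable by \ref{tri} and (O3). Also $Y_{45}$ is a disjoint union of cliques of size at most two. Let $Z:=H\sm(H_{123}\cup Y_{45})$ be the set of vertices of $H$ adjacent to exactly one of $4$ and $5$.

Suppose that $Z=\es$. If $H_{123}\cup\{1\}$ contained a $K_5$, then by (O1) vertex $3$ would have three nonneighbors in it, forming a triangle in $H_{12}$. So, by Lemma~\ref{four}, $D\cup\{1\}$ is $4$-colorable for every component $D$ of $H_{123}$. Permuting colors so that they agree on vertex $1$, we see that $H_{123}\cup\{1,4,5\}$ is $4$-colorable. The remaining set $Y_{45}\cup\{2,3\}$ is bipartite, and we are done.

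So assume that $Z\neq\es$. Each vertex of $Z$ has at most one neighbor in $\{1,2,3\}$. Hence, by Lemma~\ref{rule}, $Z$ is complete to every rich subset of $H_{123}$. These subsets include $ab$. They also include every full component, since at most one of $1,2,3$ is complete to such a component.

\begin{claim}\label{left}
$H_{123}\cup\{4,5\}$ is $3$-colorable.
\end{claim}
\no{\it Proof of \ref{left}}. Fix $z\in Z$, say with $4\in T(z)$. By (O3), it is enough to show that every full component is $K_4$-free. Suppose that one contains a clique $C$ of size four. Then $C\cup\{z\}$ is a maximum clique. If $z$ were adjacent to some $i\in\{1,2,3\}$, then by (O1) $i$ would have three nonneighbors in $C$, contrary to \ref{tri}. So $T(z)=\{4\}$.

Let $c\in H$ be a neighbor of $5$. If $c\in Z$, then $c$ is complete to $C$. If $c\in Y_{45}$, the same follows by applying Lemma~\ref{rule} to $c$ and each edge $qz$ with $q\in C$; here the nonempty set $T(q)$ supplies the mixed vertex. By (O1), $C\cup\{z,c\}$ is a clique of size six, a contradiction. $\Diamond$

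\begin{claim}\label{right}
$Z\cup Y_{45}\cup\{1,2,3\}$ is $3$-colorable.
\end{claim}
\no{\it Proof of \ref{right}}. Give color $i$ to vertex $i$, for $i=1,2,3$. Each vertex of $Z\cup Y_{45}$ then has at least two available colors. Let $W$ be the set of vertices of $Z\cup Y_{45}$ that are complete to $ab$; thus $Z\subseteq W$. By (O2), each component $C$ of $W$ is a clique, and $|C|\leq3$. If $|C|=3$, then no $i\in\{1,2,3\}$ is complete to $C$, for otherwise $C\cup\{a,b,i\}$ would be a clique by (O1). So the coloring extends to $W$, by Hall's theorem.

It remains to color each component $R$ of $Y_{45}\sm W$. Since $|R|\leq2$, we may assume that some $c\in R$ has a neighbor in $W$. By symmetry, let $c$ be nonadjacent to $b$, and pick $i\in\{1,2,3\}\sm T(b)$.

Consider any neighbor $z\in W$ of $c$. The disjoint sets $T(c)$ and $T(b)$ have at least three elements in total, so $T(c)\sm T(z)\neq T(b)\sm T(z)$. By Lemma~\ref{rule}(c), $T(\{c,z,b\})=K$, and therefore $z$ is adjacent to $i$. So no neighbor of $c$ has color $i$, and we give this color to $c$.

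Finally, $R=\{c\}$. Indeed, let $z$ be as above, say with $T(z)=\{i,4\}$. A second vertex $c'\in R$ would be adjacent to $z$, by Lemma~\ref{rule}(a) applied to the edge $cc'$. Then $z$ and $5$ would be nonadjacent common neighbors of the triangle $\{c,c',4\}$, contrary to (O1). $\Diamond$

\medskip
The sets in \ref{left} and \ref{right} partition $V(G)$, so $\chi(G)\leq6$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

A graph $G$ as in Theorem~\ref{main} with $\omega(G)\geq4$ meets the standing assumptions of Section~\ref{sec-main}. Part (b) is Theorem~\ref{w4}. For part (a), every edge $e$ of $H$ has $|T(e)|\leq4$, so one of Lemmas~\ref{large} and~\ref{small} applies and gives $\chi(G)\leq6$. \hfill$\Box$

\end{document}
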